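\documentclass[oneside, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fil}{\mathsf{F}}
\newcommand{\VG}{\mathcal{VG}}
\newcommand{\grVG}{\mathsf{VG}}

\title[Varchenko--Gelfand algebras and cubes]{A short proof of the reconstruction theorem for Varchenko--Gelfand algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Varchenko--Gelfand (VG) algebra of a real hyperplane arrangement consists of the functions on its chambers, filtered by their degree in the Heaviside functions. Yagi and Yoshinaga proved that, over an integral domain of characteristic other than $2$, the associated graded algebra determines the oriented matroid of an arrangement that is generic in codimension $2$.

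We give a short proof of this theorem directly from the definitions. Its one geometric step is to evaluate functions at the vertices of a thin box. It needs neither a presentation of the algebra, nor the no-broken-circuit basis, nor the Sylvester--Gallai theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\A$ be a real central hyperplane arrangement and $R$ a commutative ring. In \cite{var-gel}, Varchenko and Gelfand filtered the algebra $\VG(\A)_R$ of $R$-valued functions on the chambers of $\A$ by polynomial degree in the indicator functions of half-spaces. The associated graded algebra $\grVG^\bullet(\A)_R$ was studied by Cordovil \cite{cor-com} through generators and relations. Moseley \cite{mos-equ} identified it with the cohomology ring of the complement of $\A\otimes\R^3$.

Both algebras depend only on the oriented matroid of $\A$. Yagi and Yoshinaga \cite[Theorems 3.6 and 5.3]{yag-yos} proved a converse for arrangements that are \emph{generic in codimension $2$}, that is, in which no three hyperplanes share a subspace of codimension $2$.

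\begin{theorem}[Yagi--Yoshinaga; see Theorem \ref{thm:main}]
\label{thm:intro}
Suppose that $R$ is an integral domain with $\cha R\neq 2$, that $\A_1$ is generic in codimension $2$, and that $\A_2$ is an arbitrary real central arrangement. Then each of the following conditions implies that $\A_1$ and $\A_2$ have isomorphic oriented matroids.
\begin{itemize}
\item[$(a)$] The filtered $R$-algebras $\VG(\A_1)_R$ and $\VG(\A_2)_R$ are isomorphic.
\item[$(b)$] The graded $R$-algebras $\grVG^\bullet(\A_1)_R$ and $\grVG^\bullet(\A_2)_R$ are isomorphic.
\end{itemize}
\end{theorem}

Condition $(a)$ implies $(b)$, so only $(b)$ has to be treated. It was conjectured in \cite{yag-yos} that genericity is unnecessary, but Liu \cite{liu} has found a counterexample with eight planes in $\R^3$.

The purpose of this paper is to give a short, self-contained proof of Theorem \ref{thm:intro}. We keep the outline of \cite{yag-yos}: the square-zero elements locate the generators up to scalars, and the relations among the generators give the signed circuits. Two observations simplify both steps.
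\begin{itemize}
\item Every independent set $I$ of hyperplanes gives an explicit homomorphism from $\grVG^\bullet(\A)$ to $R[z_i\mid i\in I]/(z_i^2\mid i\in I)$. Each nonvanishing or uniqueness statement that we need follows by applying this map to an equation.
\item The reorientation can be fixed before any circuit is examined. Select one element from each pair $\{\mu,-\mu\}$ of units of $R$, and orient $\A_2$ so that all the unknown scalars are selected elements.
\end{itemize}

In \S\ref{sec:prel} we give the definitions, verify the circuit relations, and compare our argument with earlier work. The homomorphisms are constructed in \S\ref{sec:cube}, and the theorem is deduced in \S\ref{sec:circuits}.

\section{Preliminaries}
\label{sec:prel}

Until \S\ref{subsec:concl}, $R$ is an integral domain, and we drop it from the notation. Given elements $y_i$ of a commutative ring, we write $y_S=\prod_{i\in S}y_i$. We abbreviate $S\setminus\{i\}$ to $S\setminus i$.

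\subsection{Arrangements and signed circuits}
\label{subsec:arr}

Let $\A=\{H_1,\dots,H_n\}$ consist of distinct linear hyperplanes in $V=\R^\ell$, and fix linear forms $\alpha_i$ with $H_i=\ker\alpha_i$. The set of \emph{chambers}, the connected components of $V\setminus\bigcup_i H_i$, is written $\ch(\A)$.

A subset of $[n]=\{1,\dots,n\}$ is \emph{independent} if the corresponding forms are linearly independent. Sets with at most two elements are independent, because the hyperplanes are distinct. A \emph{circuit} is a minimal dependent set. A circuit $S$ carries a relation
\begin{equation}
\label{eq:dep}
\sum_{i\in S}\lambda_i\alpha_i=0,\qquad \lambda_i\in\R\setminus\{0\},
\end{equation}
unique up to a scalar. Put $\sigma_i=\sgn\lambda_i\in\{\pm1\}$. The two vectors $\pm\sigma=\pm(\sigma_i)_{i\in S}$ are the \emph{signed circuits} on $S$.

The signed circuits are one of the equivalent descriptions of the oriented matroid of $\A$ \cite[Chapter 3]{ori-mat}. Thus two arrangements have \emph{isomorphic oriented matroids} when their signed circuits coincide after we renumber the hyperplanes of one of them and negate some of its defining forms. The latter operation is called \emph{reorientation}.

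\begin{definition}
\label{def:generic}
We say that $\A$ is \emph{generic in codimension $2$} if $\alpha_k$ is not in the span of $\alpha_i$ and $\alpha_j$ whenever $i,j,k$ are distinct.
\end{definition}

\subsection{VG algebras and circuit relations}
\label{subsec:vg}

Let $\VG(\A)$ be the algebra of all functions $\ch(\A)\to R$. The \emph{Heaviside function} $x_i$ equals $1$ on the chambers where $\alpha_i>0$, and $0$ on the others. Let $\Fil^k$ be the submodule of functions given by polynomials of degree at most $k$ in $x_1,\dots,x_n$, with $\Fil^{-1}=0$. The \emph{graded VG algebra} is
\[
\grVG^\bullet(\A)=\bigoplus_{k\geq0}\Fil^k/\Fil^{k-1}.
\]
Write $e_i\in\grVG^1(\A)$ for the class of $x_i$. These classes span $\grVG^1(\A)$, and $e_i^2=0$ because $x_i^2=x_i\in\Fil^1$. Negating $\alpha_i$ turns $x_i$ into $1-x_i$. It therefore preserves the filtration and turns $e_i$ into $-e_i$.

We use only the following elementary part of the known presentation \cite{var-gel, mos-equ}.

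\begin{lemma}
\label{lem:rel}
If $\sigma$ is a signed circuit on $S$, then
\begin{equation}
\label{eq:rel}
\sum_{i\in S}\sigma_i\,e_{S\setminus i}=0
\qquad\text{and}\qquad e_S=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_i\in\{x_i,1-x_i\}$ be the indicator function of $\lambda_i\alpha_i>0$. Its class is $\sigma_ie_i$. On a chamber, the terms of \eqref{eq:dep} can be neither all positive nor all negative, so
\[
\prod_{i\in S}y_i=0=\prod_{i\in S}(y_i-1).
\]
Subtracting the two products shows that $\sum_{i\in S}y_{S\setminus i}\in\Fil^{\#S-2}$. In degree $\#S-1$ this reads $\sum_{i\in S}\sigma_{S\setminus i}\,e_{S\setminus i}=0$. Since $\sigma_{S\setminus i}=\sigma_S\sigma_i$, the first equation follows. Multiplying it by $e_j$ for any $j\in S$ gives the second.
\end{proof}

\subsection{Background and comparison with earlier work}
\label{subsec:background}

Nothing in this subsection is used in the proofs. The original proof of the graded theorem has three components.
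\begin{itemize}
\item[$(1)$] The square-zero elements of degree one are classified for all arrangements \cite[Theorem 4.3 and Lemma 5.1]{yag-yos}, by means of the restriction maps of \cite{var-gel} and the Sylvester--Gallai theorem. The theorem needs only the generic case, which we obtain by squaring a binomial (Lemma \ref{lem:sq0}).
\item[$(2)$] The criterion for $e_S\neq0$ is quoted from Cordovil, and the uniqueness of the circuit relation is deduced from his no-broken-circuit basis \cite[Corollaries 2.5 and 2.8]{cor-com}. These results apply to $\grVG^\bullet(\A)$ through the presentation in \cite[Theorem 5.9]{mos-equ}. We prove both facts directly (Lemma \ref{lem:circuit}).
\item[$(3)$] Refining \cite[Proposition 3.4]{cor-com}, Yagi and Yoshinaga attach sign vectors to systems of ``good generators'', and compare two such systems on each connected component of the matroid. The choice of signs described in \S\ref{sec:intro} replaces this step.
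\end{itemize}

The sets of $2^k$ chambers used in \S\ref{sec:cube} are classical. Alternating sums over them are the flag cochains of Varchenko and Gelfand \cite{var-gel}, also known as bricks \cite{den} and prefix chains \cite{sha-yue}. The iterated residues of Cordovil and Forge \cite{cor-for} are an algebraic relative. Here we keep the whole restriction map instead of the alternating sum. This map is multiplicative, so it only has to be computed in degree one.

\section{From chambers to cubes}
\label{sec:cube}

For $I\subseteq[n]$, put
\[
Q_I=R[z_i\mid i\in I]/(z_i^2\mid i\in I),\qquad \deg z_i=1.
\]
This is a free $R$-module on the monomials $z_J$, $J\subseteq I$.

Filter the $R$-valued functions on the cube $\{0,1\}^I$ by degree in the coordinates $u_i$. The monomials $u_J$, $J\subseteq I$, are a basis of these functions. Since $u_i^2=u_i$, those with $\#J\leq k$ are a basis of the $k$-th filtered piece. Hence the associated graded algebra is $Q_I$, with $z_i$ the class of $u_i$.

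\begin{lemma}
\label{lem:cube}
Let $I\subseteq[n]$ be independent, and let $W$ be the span of $\{\alpha_i\mid i\in I\}$. There is a homomorphism of graded $R$-algebras $\pi_I\colon\grVG^\bullet(\A)\to Q_I$ such that
\begin{equation}
\label{eq:pi}
\pi_I(e_j)=
\begin{cases}
0 & \text{if $\alpha_j\notin W$},\\
\sgn(c_m)\,z_m & \text{if $\alpha_j=\sum_{i\in I}c_i\alpha_i$ and $m=\min\{i\mid c_i\neq0\}$}.
\end{cases}
\end{equation}
In particular, $\pi_I(e_i)=z_i$ for $i\in I$.
\end{lemma}

\begin{proof}
A form outside $W$ does not vanish identically on $X=\bigcap_{i\in I}H_i$. So we can choose $p\in X$ with $\alpha_j(p)\neq0$ for all $\alpha_j\notin W$. Choose also vectors $v_i$ with $\alpha_k(v_i)=\delta_{ki}$ for $i,k\in I$. For $t>0$, consider the points
\[
q(u)=p+\sum_{i\in I}(2u_i-1)\,t^i\,v_i,\qquad u\in\{0,1\}^I.
\]
If $t$ is small enough, the following hold for all $u$ and $j$.
\begin{itemize}
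\item In the first case of \eqref{eq:pi}, $\alpha_j(q(u))$ has the sign of $\alpha_j(p)$.
\item In the second case, $\alpha_j(q(u))=\sum_{i\in I}c_i(2u_i-1)t^i$ has the sign of $c_m(2u_m-1)$.
\end{itemize}
Each $q(u)$ therefore lies in a chamber, and evaluation at these chambers is an algebra homomorphism from $\VG(\A)$ to the functions on $\{0,1\}^I$. In the first case it sends $x_j$ to a constant. In the second it sends $x_j$ to $u_m$ if $c_m>0$, and to $1-u_m$ if $c_m<0$. Thus it respects the filtrations, and the associated graded map satisfies \eqref{eq:pi}.
\end{proof}

\begin{example}
\label{ex:three}
Let $\alpha_1,\alpha_2$ be the coordinates of $\R^2$, let $\alpha_3=\alpha_1+\alpha_2$, and take $I=\{1,2\}$. The points $q(u)$ are $(\pm t,\pm t^2)$; see Figure \ref{fig:box}. The lines $H_1$ and $H_3$ divide these four points in the same way, and $\pi_I(e_1)=\pi_I(e_3)=z_1$, while $\pi_I(e_2)=z_2$.
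\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw[thick] (0,-1.5)--(0,1.5) node[above] {$H_1$};
\draw[thick] (-3,0)--(3,0) node[right] {$H_2$};
\draw[thick] (1.5,-1.5)--(-1.5,1.5) node[above] {$H_3$};
\draw[densely dashed] (-1.5,-0.35) rectangle (1.5,0.35);
\fill (1.5,0.35) circle [radius=0.06] node[right] {\footnotesize $q(1,1)$};
\fill (1.5,-0.35) circle [radius=0.06] node[right] {\footnotesize $q(1,0)$};
\fill (-1.5,0.35) circle [radius=0.06] node[left] {\footnotesize $q(0,1)$};
\fill (-1.5,-0.35) circle [radius=0.06] node[left] {\footnotesize $q(0,0)$};
\end{tikzpicture}
\caption{On the vertices of a thin box, each Heaviside function depends on at most one coordinate.}
\label{fig:box}
\end{figure}

\section{From cubes to signed circuits}
\label{sec:circuits}

\subsection{Square-zero elements of degree one}
\label{subsec:sq0}

We first apply Lemma \ref{lem:cube} to sets with one or two elements.

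\begin{lemma}
\label{lem:sq0}\
\begin{itemize}
\item[$(1)$] For every $\A$, the classes $e_1,\dots,e_n$ are a basis of $\grVG^1(\A)$.
\item[$(2)$] If $\cha R\neq2$ and $\A$ is generic in codimension $2$, then every $y\in\grVG^1(\A)$ with $y^2=0$ has at most one nonzero coordinate in this basis.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=\sum_k a_ke_k$. Since $\pi_{\{i\}}(y)=a_iz_i$, the element $y$ determines each $a_i$. This proves $(1)$. For $(2)$, let $i\neq j$. By genericity, $\pi_{\{i,j\}}$ kills every $e_k$ with $k\notin\{i,j\}$. Hence
\[
0=\pi_{\{i,j\}}(y^2)=(a_iz_i+a_jz_j)^2=2a_ia_j\,z_iz_j,
\]
and so $a_i=0$ or $a_j=0$.
\end{proof}

\subsection{Recovering the oriented matroid}
\label{subsec:recover}

As noted in \S\ref{sec:intro}, Theorem \ref{thm:intro} reduces to the following statement.

\begin{theorem}
\label{thm:main}
Suppose that $\cha R\neq2$, that $\A_1$ is generic in codimension $2$, and that the graded $R$-algebras $\grVG^\bullet(\A_1)$ and $\grVG^\bullet(\A_2)$ are isomorphic. Then $\A_2$ can be renumbered and reoriented so that it has the same signed circuits as $\A_1$.
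\end{theorem}

The proof uses one more consequence of Lemma \ref{lem:cube}, valid for every arrangement.

\begin{lemma}
\label{lem:circuit}
Let $S\subseteq[n]$.
\begin{itemize}
\item[$(1)$] $S$ is independent if and only if $e_S\neq0$.
\item[$(2)$] If $\sigma$ is a signed circuit on $S$ and $\sum_{i\in S}a_i\,e_{S\setminus i}=0$ with $a_i\in R$, then $\sigma_ia_i$ is the same for all $i\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ If $S$ is independent, then $\pi_S(e_S)=z_S\neq0$. Otherwise $S$ contains a circuit, and $e_S=0$ by Lemma \ref{lem:rel}.

$(2)$ Let $m=\min S$, take any other $j\in S$, and put $I=S\setminus j$. By \eqref{eq:dep} we have $\alpha_j=-\sum_{i\in I}(\lambda_i/\lambda_j)\alpha_i$, so $\pi_I(e_j)=-\sigma_j\sigma_mz_m$. Apply $\pi_I$ to the given relation. Each term with $i\notin\{j,m\}$ contains $e_je_m$, and maps to zero because $z_m^2=0$. The two remaining terms give
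\[
(a_j-\sigma_j\sigma_ma_m)\,z_I=0.
\]
Thus $\sigma_ja_j=\sigma_ma_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify the two algebras. Let $e_i$ and $f_i$ denote the classes of the Heaviside functions of $\A_1$ and $\A_2$, respectively. By Lemma \ref{lem:sq0} $(1)$, both families are bases of the degree one part. Since $f_i^2=0$, Lemma \ref{lem:sq0} $(2)$ for $\A_1$ shows that each $f_i$ is a multiple of a single $e_j$. So the arrangements have the same number $n$ of hyperplanes, and after renumbering $\A_2$,
\[
f_i=\mu_ie_i,\qquad \mu_i\in R^\times\quad(i\in[n]).
\]
As $\cha R\neq2$, no unit equals its negative. Choose a set $P\subset R^\times$ containing exactly one element of each pair $\{\mu,-\mu\}$. Negating the $i$-th form of $\A_2$ negates $\mu_i$, so we may reorient $\A_2$ to have
\[
\mu_i\in P\quad\text{for all $i\in[n]$}.
\]

We claim that the signed circuits now agree. Since $f_S=\mu_Se_S$ for all $S\subseteq[n]$, Lemma \ref{lem:circuit} $(1)$ shows that $\A_1$ and $\A_2$ have the same independent sets, and hence the same circuits. Let $S$ be a circuit, and let $\sigma$ and $\tau$ be signed circuits on $S$ for $\A_1$ and $\A_2$, respectively. Lemma \ref{lem:rel} for $\A_2$ gives
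\[
0=\sum_{i\in S}\tau_i\,f_{S\setminus i}=\mu_S\sum_{i\in S}\tau_i\mu_i^{-1}\,e_{S\setminus i}.
\]
By Lemma \ref{lem:circuit} $(2)$ for $\A_1$, the unit $\sigma_i\tau_i\mu_i^{-1}$ does not depend on $i\in S$. Call its inverse $c$. Then
\[
\sigma_i\tau_i\,c=\mu_i\in P\quad\text{for all $i\in S$}.
\]
Only one of $c$ and $-c$ lies in $P$. Hence the sign $\sigma_i\tau_i$ does not depend on $i$, which means that $\tau=\pm\sigma$.
\end{proof}

\subsection{Concluding remarks}
\label{subsec:concl}

Genericity entered only through Lemma \ref{lem:sq0} $(2)$, which fails without it. In Example \ref{ex:three}, relation \eqref{eq:rel} gives $(e_1+e_2-e_3)^2=0$; compare \cite[Example 3.4]{yag-yos}. Two other hypotheses can be relaxed without changing the argument.

\begin{remark}
Theorem \ref{thm:intro} holds over every commutative ring $R$ in which $2$ is not nilpotent. Indeed, the proofs of Lemmas \ref{lem:rel} and \ref{lem:cube} work over any commutative ring. Take a prime ideal $\mathfrak p$ with $2\notin\mathfrak p$, and tensor both graded algebras and all the maps $\pi_I$ with the domain $R/\mathfrak p$. Formulas \eqref{eq:rel} and \eqref{eq:pi} persist, so \S\ref{subsec:sq0} and \S\ref{subsec:recover} apply to the resulting algebras.
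\end{remark}

\begin{remark}
The theorem also holds for simple oriented matroids that need not be realizable. Topes then replace chambers, and genericity means that no circuit has three elements. Lemma \ref{lem:rel} holds because topes are orthogonal to signed circuits.

For Lemma \ref{lem:cube}, write $I=\{i_1<\dots<i_k\}$. Replace $p$ by a covector $Z$ whose zero set is the closure $\cl(I)$, and $v_i$ by a covector $Y_i$ that is positive at $i$ and zero on $I\setminus i$. Replace $q(u)$ by the composition
\[
Z\circ\bigl((2u_{i_1}-1)Y_{i_1}\bigr)\circ\dots\circ\bigl((2u_{i_k}-1)Y_{i_k}\bigr).
\]
For $j\in\cl(I)\setminus I$, let $\sigma$ be the signed circuit supported in $I\cup\{j\}$ with $\sigma_j=-1$, extended by zero. Orthogonality gives $Y_i(j)=\sigma_i$ for $i\in I$. So the composition is a tope, and \eqref{eq:pi} holds with $\sigma_i$ in place of $c_i$. The rest of the proof is unchanged.
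\end{remark}

\end{document}
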